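# All Static Charged Black Holes in AdS₃

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the static non-extremal black holes of three-dimensional Einstein–Maxwell theory with negative cosmological constant whose redshifted electric field is bounded. No spatial symmetry, topology or asymptotic form of the metric is assumed. Every such black hole has a connected horizon and is asymptotically AdS₃. For each temperature and each bounded charge density on the boundary line or circle, of any amplitude, there is exactly one solution. This gives existence and uniqueness of charged black funnels, charged black droplets, and periodic or disordered charged horizons. The vacuum black holes are the case of zero charge density. The proof rests on the nonpositive curvature of the Euclidean section and on a sum-of-squares formula for the linearized field equations.

## 1 Introduction

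Vacuum gravity in three dimensions has constant curvature, so its solutions can be found by integration. Haddad [1] integrated the static equations with negative cosmological constant without assuming circular symmetry. Besides the BTZ black hole [2], he described horizons that reach the AdS₃ boundary, known as black funnels and black droplets. Other treatments of the vacuum problem with a curved boundary are [3, 4, 5].

A Maxwell field adds a local degree of freedom. The static equations then form a nonlinear elliptic system, and the boundary data contain a free function, the charge density. The circularly symmetric solutions are known [2, 6], and inhomogeneous ones have been constructed numerically [7]. To our knowledge there has been no existence or uniqueness theorem for a general inhomogeneous charge density.

In this paper we prove both. Static non-extremal black holes with bounded field are in one-to-one correspondence with pairs $(\kappa,q)$, where $\kappa>0$ is the surface gravity and $q$ is an arbitrary bounded measurable function on the boundary. The function $q$ need not be small, smooth, periodic, decaying or of one sign. Uniqueness holds among all static black holes with bounded field, whatever their topology.

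Section 2 recalls funnels and droplets. Section 3 states the results. Section 4 derives the boundary metric and the charge density from the bulk equations, and Section 5 compares our results with earlier work. The remaining proofs are in the appendices: a priori estimates in Appendix A, the linearized equations in Appendix B, and existence and uniqueness in Appendix C.

## 2 Black funnels and black droplets

When the boundary metric has a horizon, a bulk horizon can end on it. Following [1, 4], we call the bulk horizon a *funnel* if it runs from a boundary horizon out to an asymptotic region. We call it a *droplet* if both of its ends lie on boundary horizons.

A connected static region of a $1+1$ dimensional boundary has metric

$$ds^2_{1+1}=-a(y)^2dt^2+dy^2=a^2(-dt^2+dx^2),\qquad x=\int\frac{dy}{a},\tag{2.1}$$

where $y$ ranges over an interval. The integral diverges at a horizon and at an asymptotically flat end. For funnels and droplets alike, $x$ therefore covers the whole real line. A charge density $j(y)$ per unit proper length corresponds to the density $q=aj$ per unit $x$.

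Funnels, droplets and planar black holes thus pose the same bulk problem: to fill in the boundary $-dt^2+dx^2$ with a given function $q(x)$. This is why we allow non-compact horizons and require no decay of $q$.

## 3 Main Results

We set the AdS radius to one and take the Lagrangian $R+2-\frac12F_{\mu\nu}F^{\mu\nu}$. In terms of the one-form $\omega=*F$, the field equations are

$$R_{\mu\nu}+2g_{\mu\nu}=\omega_\mu\omega_\nu,\qquad d\omega=0,\qquad\nabla^\mu\omega_\mu=0.\tag{3.1}$$

Locally $\omega=d\psi$, where $\psi$ is the usual dual massless scalar (see, for example, [8]). The charged BTZ black hole is

$$ds^2=-N^2dt^2+\frac{d\rho^2}{N^2}+\rho^2dx^2,\qquad N^2=\rho^2-\rho_h^2-q^2\log\frac{\rho}{\rho_h},\qquad\omega=q\,dx,\tag{3.2}$$

with $q$ constant. Its surface gravity is $\kappa=\rho_h-q^2/(2\rho_h)$.

### 3.1 The General Static Solution

By a **static black hole** we mean a time-independent solution of (3.1) with metric $-N^2dt^2+\sigma$ on $\mathbb R\times\Sigma$, such that:

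- $\Sigma$ is a connected oriented surface with non-empty boundary, and $(\Sigma,\sigma)$ is complete as a metric space;
- $\sigma$, $N$ and $\omega$ are fields on $\Sigma$, smooth up to $\partial\Sigma$;
- $N>0$ in the interior, and $N=0$ on the horizon $\partial\Sigma$.

This describes one exterior region. Its horizon lies at finite distance and is automatically non-extremal. Nothing is lost by omitting a magnetic component $\omega_t$. It would be constant because $d\omega=0$, and a non-zero constant makes $\omega_\mu\omega^\mu$ diverge at the horizon.

Our first result needs no further hypothesis.

**Theorem 1.** *In every static black hole, $|\omega|^2\le2$ and $N$ is convex on $\Sigma$. The horizon is connected, and its surface gravity $\kappa$ is positive. One has $|dN|\ge\kappa$ everywhere, and the gradient lines of $N$ identify $\Sigma$ with $[0,\infty)\times\partial\Sigma$. The Euclidean section has sectional curvatures in $[-2,0]$.*

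If $F=d\Phi\wedge dt$, the redshifted electric field is $|d\Phi|_\sigma=N|\omega|$. We say that the black hole has **bounded field** if $\sup N|\omega|<\infty$. This allows the usual logarithmic growth of $\Phi$ at infinity, as in (3.2).

**Theorem 2.**

**(a)** *Every static black hole with bounded field can be written as*

$$ds^2=-N^2dt^2+U\,\frac{dN^2}{r^2}+V\,r^2dx^2,\qquad r^2=N^2+\kappa^2.\tag{3.3}$$

*Here $N\ge0$, and $x$ is a $C^1$ coordinate on $\Gamma=\mathbb R$ or $\Gamma=\mathbb R/\ell\mathbb Z$. The functions $U,V$ lie between positive constants. Uniformly in $x$ as $r\to\infty$,*

$$U,\,V=1+O(r^{-2}\log r),\qquad\psi=\psi_0(x)+O(r^{-1}),\tag{3.4}$$

*where $\psi_0$ is Lipschitz. Its derivative $q=\psi_0'\in L^\infty(\Gamma)$ is the boundary charge density.*

**(b)** *For every $\kappa>0$, every such $\Gamma$, and every $q\in L^\infty(\Gamma)$, there is exactly one static black hole with bounded field and data $(\kappa,\Gamma,q)$.*

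**(c)** *This solution satisfies*

$$\sup N|\omega|=\|q\|_\infty,\qquad|\omega|^2\le2-\frac{\kappa^2}{\kappa^2+\|q\|_\infty^2}.\tag{3.5}$$

When $\Gamma$ is a circle, $\psi$ and $\psi_0$ are defined on the universal cover. Uniqueness means that two solutions with the same data are related by a smooth isometry preserving $N$, $x$ and $\omega$. In terms of $\psi$, the theorem also solves the Einstein–massless scalar problem for every static Lipschitz source $\psi_0$.

By uniqueness, any translation that preserves $q$ extends to a symmetry of the bulk. For constant $q$ the solution is (3.2). For $q=0$ it is (3.3) with $U=V=1$, the uncharged BTZ metric.

### 3.2 Black Funnels and Droplets

Multiplying (3.3) by $(a/N)^2$ and letting $N\to\infty$ gives the boundary metric (2.1). Theorem 2 therefore has the following consequence.

**Corollary.** *Let (2.1) be any static boundary metric for which $\int dy/a$ diverges at both ends. Let $j$ be any charge density with $aj$ bounded. For every $\kappa>0$, exactly one static black hole with bounded field has these boundary data and surface gravity $\kappa$.*

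The solution is a funnel if one end of the boundary is a horizon, and a droplet if both are. The choice of $\kappa$ equal to the boundary surface gravity corresponds to the Hartle–Hawking state.

By Theorem 1, one exterior region never has two horizons. No distribution of boundary charge can hold a droplet, or a small black hole, in equilibrium above a planar horizon.

## 4 Boundary Metric and Charge Density

We now derive Theorem 2(a) from Theorem 1. Let $D$ and $K$ be the connection and Gauss curvature of $\sigma$, and put $s=|\omega|^2$. For a static metric, the Einstein equations in (3.1) are $\Delta_\sigma N=2N$ and $K\sigma-D^2N/N=-2\sigma+\omega\otimes\omega$. The full system is therefore

$$D^2N=N\left[\left(1+\tfrac s2\right)\sigma-\omega\otimes\omega\right],\qquad K=-1+\tfrac s2,\qquad d\omega=0,\qquad\operatorname{div}_\sigma(N\omega)=0.\tag{4.1}$$

The rescaling $(t,N,x,q)\mapsto(\kappa t,N/\kappa,\kappa x,q/\kappa)$ sets $\kappa=1$, so that $r^2=1+N^2$. Suppose $N|\omega|\le Q$. The constants $C$ below depend only on $Q$.

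Label the gradient lines of $N$ by arclength $y$ on the horizon. By Theorem 1,

$$\sigma=\frac{dN^2}{W}+\gamma^2dy^2,\qquad W=|dN|^2\ge1,$$

with $W=\gamma=1$ at $N=0$. Let $\nu=DN/|DN|$ and $\eta=\frac s2-\omega(\nu)^2$. The diagonal components of the first equation in (4.1) are

$$\partial_NW=2N(1+\eta),\qquad\partial_N\log\gamma=\frac{N(1-\eta)}{W}.\tag{4.2}$$

We have $|\eta|\le s/2\le\min(1,Q^2/2N^2)\le C/r^2$. The first equation in (4.2) then gives $|W-r^2|\le C\log r$. Since $W\ge1$, the ratio $W/r^2$ lies between positive constants. The second equation gives

$$\left|\partial_N\log(\gamma/r)\right|\le C\,\frac{1+\log r}{r^3}.$$

Hence $\gamma/r$ converges uniformly to a continuous function $\mu(y)$ with $C^{-1}\le\mu\le C$. Set $dx=\mu\,dy$, $U=r^2/W$ and $V=\gamma^2/(\mu r)^2$. This proves (3.3) and the first estimate in (3.4).

The bound $N|d\psi|\le Q$ gives $|\partial_N\psi|\le C/(Nr)$ and $|\partial_x\psi|\le Q\sqrt V\,r/N$. The second estimate in (3.4) follows, together with

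$$\|q\|_\infty\le Q.\tag{4.3}$$

The electric flux through an arc is $\int\omega$, so $q$ is the charge per unit $x$. This proves Theorem 2(a).

The boundary data can also be described without coordinates. With $z=1/N$, the optical metric $\sigma/N^2$ tends uniformly to $dz^2+dx^2$ as $z\to0$. Thus $\Gamma$ is the curve added in the metric completion of $\sigma/N^2$, the coordinate $x$ is its arclength, and $\psi_0$ is the continuous extension of $\psi$ to it.

## 5 Discussion

The closest earlier results are the following.

- In vacuum, the solutions for a given boundary metric are described in [3], and funnels and droplets in [1, 4, 5]. The case $q=0$ of Theorem 2 says that every complete vacuum exterior is a BTZ exterior in some conformal frame. This includes the exteriors of the funnel and droplet of [1]. That case is essentially classical, as is the absence of static vacuum multi-black holes [9].
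- With matter, explicit solutions are known under circular symmetry [2, 6] and for the Janus step-function source [10]. The disordered charged horizons of [7] are numerical, with sources that are finite Fourier sums. Theorem 2 gives a unique solution for every such source at every positive temperature.
- In four and more dimensions, Chruściel, Delay and Klinger [11] construct black holes with small matter sources near a non-degenerate vacuum solution, with local uniqueness. Their method builds on Lee [12]. Here the sources are arbitrary, non-degeneracy is proved at every solution, and uniqueness is global.

Several of our tools come from earlier work. The bound $|\omega|^2\le2$ uses the Cheng–Yau cutoff argument. Reiris [13] applied it to static Einstein–scalar solutions, obtaining global bounds when there is no horizon. The vacuum part of identity (B.2) is Koiso's Bochner formula [14]. Our gauge is a Bianchi–DeTurck gauge with a term added for the scalar, and the exponential weights in Claim 5 are the Combes–Thomas device.

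The main new ingredient is the coupled identity (B.2), which holds at any field strength. The sharp bound (3.5) then makes the estimates depend only on the boundary data.

Identity (B.2) also shows that the gauge-fixed Euclidean operator (B.1) has no zero or negative modes. We do not prove stability under Lorentzian time evolution.

The classification does not cover extremal, rotating or horizonless solutions. Unbounded charge densities, such as the delta function corresponding to a Janus source, fall under Theorem 1 but not Theorem 2. We make no claim about regularity at the corner where a bulk horizon meets a boundary horizon.

## Appendix A: Derivation of the A Priori Estimates

We use two standard facts.

*The Omori–Yau principle* [15]. Let $\Omega$ be a closed region in a complete manifold with Ricci curvature bounded below. Suppose $v\in C^2(\Omega)$ is bounded above, and either $\partial\Omega$ is empty or $\sup_\Omega v>\sup_{\partial\Omega}v$. Then there is a sequence of points along which $v\to\sup v$, $|dv|\to0$ and $\limsup\Delta v\le0$.

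*Harmonic coordinates* [16]. A curvature bound and a lower bound on the injectivity radius give harmonic charts of uniform size, with uniform $C^{1,\alpha}$ control of the metric. In such charts the Ricci tensor is an elliptic operator on the metric.

### A.1 Field Equations at the Horizon

By (4.1), $N$ satisfies a linear homogeneous second-order equation along each geodesic. Hence $dN\ne0$ on $\partial\Sigma$, since otherwise $N$ would vanish at interior points. Also $D^2N=0$ on $\partial\Sigma$. Each boundary component is therefore a geodesic on which $|dN|$ is a positive constant $\kappa$.

Near such a component write $\sigma=d\rho^2+\alpha^2dy^2$ and, locally, $\omega=d\psi$. With a prime for $\partial_\rho$,

$$\alpha''=(1-\tfrac s2)\alpha,\qquad N''=(1+\tfrac s2-\psi'^2)N,\qquad(N\alpha\psi')'+\partial_y(N\alpha^{-1}\partial_y\psi)=0.$$

At $\rho=0$ we have $\alpha=1$, $\alpha'=0$, $N=0$ and $N'=\kappa$. These equations determine the Taylor series in $\rho$ recursively from $\psi(0,y)$; in the last one, the coefficient of $\rho^n$ in $\psi$ enters with the factor $\kappa n^2$. The system is invariant under $(\rho,N)\mapsto(-\rho,-N)$. So the series of $\alpha$ and $\psi$ are even, and that of $N$ is odd.

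This has two consequences. First, the double of $\Sigma$ is a smooth complete surface. A shortest path in $\Sigma$ is thus a geodesic that either lies in $\partial\Sigma$ or meets it only at its endpoints, transversally. Second, the Euclidean metric

$$g=N^2d\tau^2+\sigma$$

and the form $\omega$ extend smoothly over the component when $\tau$ has period $2\pi/\kappa$.

From now on $\nabla$ and $\Delta=\operatorname{tr}\nabla^2$ refer to $g$, which also satisfies (3.1). On $\tau$-independent functions, $\Delta=\Delta_\sigma+\langle d\log N,d\,\cdot\,\rangle$. Put

$$A=\nabla\omega,\qquad w=2-s.$$

The tensor $A$ is symmetric and trace-free. Bochner's formula gives

$$\Delta s=2|A|^2+2s(s-2),\qquad\text{that is,}\qquad\Delta w=2sw-2|A|^2.\tag{A.1}$$

### A.2 Proof of Theorem 1

**Claim 1:** $s\le2$.

**Proof:** Fix an interior point $p$ with $s(p)>0$, and now let $\rho$ be the distance from $p$ in $\Sigma$. Along a minimizing geodesic, $m=\Delta\rho=\Delta_\sigma\rho+N'/N$ satisfies

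$$m'=-(\Delta_\sigma\rho)^2-(N'/N)^2-\operatorname{Ric}_g(\partial_\rho,\partial_\rho)\le2-\tfrac12m^2.$$

Thus $\Delta\rho\le2\coth\rho\le2+2/\rho$, and $\Delta\rho^2\le6+4\rho$.

Let $\chi=b^2-\rho^2$, and maximize $\chi^2s$ on the compact ball $\rho\le b$. The maximum is not on $\partial\Sigma$. Indeed, $s$ has zero normal derivative there, while $\rho$ decreases to first order along the inward normal.

At an interior maximum we may treat $\rho$ as smooth, by Calabi's upper-barrier argument. There $ds/s=-2\,d\chi/\chi$, and (A.1) gives

$$0\ge\Delta\log(\chi^2s)\ge2(s-2)-\frac{2(6+4\rho)}{\chi}-\frac{24\rho^2}{\chi^2}.$$

It follows that $b^4s(p)\le\max\chi^2s\le2b^4+4b^3+18b^2$. Let $b\to\infty$. ∎

By (4.1), the eigenvalues of $D^2N$ are $N(1\pm s/2)\ge0$, so $N$ is convex. It must then vanish along a shortest path between any two horizon points. Hence $\partial\Sigma$ is connected.

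Along a shortest geodesic from $\partial\Sigma$ to a given point, the derivative of $N$ starts at $\kappa$ and does not decrease. So $|dN|\ge\kappa$. The vector field $DN/|DN|^2$ has bounded length, and by completeness its flow identifies $\Sigma$ with $[0,\infty)\times\partial\Sigma$.

Finally, in three dimensions the plane with unit normal $n$ has curvature

$$\tfrac12R-\operatorname{Ric}(n,n)=-1+\tfrac s2-\omega(n)^2\in[-2,0].$$

This proves Theorem 1.

### A.3 Uniform Bounds

We now set $\kappa=1$ and pass to the universal cover, so that $\Gamma=\mathbb R$. The Euclidean section is $M=\mathbb R^2\times\mathbb R$. The group $O(2)$ acts on the first factor by $\tau\mapsto\pm\tau+\text{const}$. Every smooth $O(2)$-invariant metric on $M$ has the form $N^2d\tau^2+\sigma$, with $|dN|=1$ on the axis.

We introduce a coupling $\lambda\in[0,1]$. A **$\lambda$-solution** is an invariant pair $(g,\psi)$ on $M$, with $g$ complete, such that

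$$\operatorname{Ric}+2g=\lambda\,d\psi\otimes d\psi,\qquad\Delta\psi=0,\tag{A.2}$$

and $Q:=\sup N|d\psi|<\infty$. It defines a static black hole with $\omega=\sqrt\lambda\,d\psi$.

The estimates of Section 4 apply to $g$ and $\psi$, also when $\lambda=0$. They define $x$, $\psi_0$ and $q=\psi_0'$. They also show that $g$ is bi-Lipschitz to the hyperbolic metric

$$g_0=N^2d\tau^2+\frac{dN^2}{r^2}+r^2dx^2.\tag{A.3}$$

In particular $|dx|\le C/r$ and $|d\log r|\le C$. The Poincaré inequality of $\mathbb H^3$ carries over:

$$\int v^2\le C\int|dv|^2\qquad\text{for compactly supported }v.\tag{A.4}$$

In the rest of this appendix and in Appendix B, constants depend only on an upper bound for $Q$ and on the number of derivatives. They do not depend on $\lambda$.

**Claim 2:** Every $\lambda$-solution has infinite injectivity radius, and for all $j\ge0$,

$$|\nabla^j\mathrm{Rm}|\le C_j,\qquad|\nabla^jd\psi|\le\frac{C_j}{r},\qquad w\ge\frac1{1+Q^2}.\tag{A.5}$$

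**Proof:** $M$ is complete, simply connected and nonpositively curved, so its injectivity radius is infinite. Its curvature and $\sqrt\lambda\,|d\psi|$ are bounded. Elliptic regularity for (A.2) in harmonic charts gives the first estimate.

The volume element is comparable to $N\,dN\,dx\,d\tau$, and $|d\psi|\le Q/N$. So the $L^1$ norm of $d\psi$ on any unit ball is at most $C/r$, including balls that meet the axis. Interior estimates for $\nabla^*\nabla\,d\psi+\operatorname{Ric}(d\psi)=0$ give the second estimate.

Where $N\ge Q$ we have $w\ge1$. On $\{N\le Q\}$ consider $v=r^2/(1+Q^2)-w$. We have $\Delta r^2=4N^2+4W\ge4r^2$, and $\Delta w\le4w$ by (A.1). Hence $\Delta v\ge4v$. Since $v$ is bounded and $v\le0$ on $N=Q$, the Omori–Yau principle gives $v\le0$. ∎

**Claim 3:** If $\lambda>0$, then $Q=\|q\|_\infty$.

**Proof:** By (4.3) it suffices to show $Q\le\|q\|_\infty$ when $Q>0$.

Where $N\,d\psi\ne0$, choose an orthonormal frame with $e_0$ along $\partial_\tau$ and $e_1$ along $\nabla\psi$. The Hessian components of $\psi$ satisfy

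$$\psi_{00}=|d\psi|\,e_1(\log N),\qquad\psi_{01}=\psi_{02}=0,\qquad\psi_{22}=-\psi_{00}-\psi_{11}.$$

Bochner's formula gives

$$\Delta\log|d\psi|=\frac{\psi_{00}^2+\psi_{22}^2-\psi_{11}^2}{|d\psi|^2}+s-2=\frac{2\psi_{00}(\psi_{00}+\psi_{11})}{|d\psi|^2}+s-2.$$

Since $\Delta\log N=2$, the function $v=\log(N|d\psi|)$ obeys

$$\Delta v=2\,e_1(\log N)\,e_1(v)+s.\tag{A.6}$$

Take an Omori–Yau sequence $p_i$ for the smooth function $N^2|d\psi|^2$, and put $N_i=N(p_i)$. Because $|d\psi|$ is bounded, $N_i$ is bounded away from zero. So $|d\log N|(p_i)$ is bounded, and (A.6) forces $s(p_i)\to0$. But $N_i^2s(p_i)\to\lambda Q^2>0$. Therefore $N_i\to\infty$.

Rescale by setting

$$\xi=N_i\,(x-x(p_i)),\qquad z=N_i/N,\qquad\Psi_i=N_i\,(\psi-\psi(p_i)),\qquad\sigma_i=N_i^2\sigma/N^2.$$

By (3.4), $\sigma_i\to d\xi^2+dz^2$ uniformly for bounded $z$. Also $|d\Psi_i|_{\sigma_i}\le Q$. By conformal invariance in two dimensions, $\operatorname{div}_{\sigma_i}(z^{-1}d\Psi_i)=0$ weakly. A subsequence thus converges locally uniformly on $z\ge0$ to a Lipschitz solution of

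$$\Psi_{\xi\xi}+\Psi_{zz}-z^{-1}\Psi_z=0,\tag{A.7}$$

whose boundary value has Lipschitz constant at most $\|q\|_\infty$.

This solution equals its Poisson integral:

$$\Psi(\xi,z)=\frac12\int_{\mathbb R}\frac{\Psi(\xi+zt,0)}{(1+t^2)^{3/2}}\,dt.$$

To see this, note that the difference of the two sides solves (A.7) and is $O(z)$. For every $\epsilon>0$, the solution $\epsilon(1+z^2+\sqrt{\xi^2+z^2})$ of (A.7) dominates it at $z=0$ and at infinity. The maximum principle shows that the difference vanishes.

The derivative of $\Psi$ in any direction $(\cos\vartheta,\sin\vartheta)$ is consequently at most

$$\frac{\|q\|_\infty}2\int_{\mathbb R}\frac{|\cos\vartheta+t\sin\vartheta|}{(1+t^2)^{3/2}}\,dt=\|q\|_\infty.$$

Now follow the $\sigma$-geodesic of length $\delta\le1$ from $p_i$ in the direction of $\nabla\psi$. By (A.5), $\Psi_i$ increases along it by at least $(Q-o(1))\delta-C\delta^2$. Its $\sigma_i$-length is at most $\delta+C\delta^2$. Letting $i\to\infty$ and then $\delta\to0$ gives $Q\le\|q\|_\infty$. ∎

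Claims 2 and 3 with $\lambda=1$ prove Theorem 2(c).

## Appendix B: The Linearized Equations

Fix a $\lambda$-solution. The Lichnerowicz Laplacian on symmetric two-tensors is

$$\Delta_Lh=\nabla^*\nabla h-2\mathring Rh+\operatorname{Ric}\circ h+h\circ\operatorname{Ric},\qquad(\mathring Rh)_{ij}=R_{ikjl}h^{kl},$$

with the sign convention $\mathring Rg=\operatorname{Ric}$. For a symmetric tensor $h$ and a function $\varphi$, define

$$\mathcal L(h,\varphi)=\big(\Delta_Lh+4h+4\varphi A,\ \ -\Delta\varphi+2s\varphi+\langle h,A\rangle\big).\tag{B.1}$$

This operator is symmetric for the norm $\int|h|^2+4\varphi^2$. Its quadratic form is

$$I(h,\varphi)=\int\langle\Delta_Lh,h\rangle+4|h|^2+8\varphi\langle h,A\rangle+4|d\varphi|^2+8s\varphi^2.$$

Let $Y_{ijk}=\nabla_ih_{jk}-\nabla_jh_{ik}$, and let $Y^\circ$ be its trace-free part. Norms are full sums over indices.

**Claim 4:** For compactly supported $(h,\varphi)$ with $h$ trace-free,

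$$\begin{aligned}I(h,\varphi)=\int\ &\tfrac12|Y^\circ|^2+\tfrac32\,|\operatorname{div}h-2\varphi\omega|^2+3\,|h(\omega)-d\varphi|^2\\&+\frac w2\Big|h+\frac{2\varphi}{w}A\Big|^2+w^2\Big|d\Big(\frac\varphi w\Big)\Big|^2.\end{aligned}\tag{B.2}$$

For all compactly supported $(h,\varphi)$, one has $I(h,\varphi)\ge C^{-1}\|(h,\varphi)\|_{H^1}^2$.

**Proof:** Integrating by parts and commuting derivatives gives

$$\int\nabla_ih_{jk}\nabla^jh^{ik}=\int|\operatorname{div}h|^2-\langle\operatorname{Ric}\circ h,h\rangle+\langle\mathring Rh,h\rangle.$$

Since $\frac12|Y|^2=|\nabla h|^2-\nabla_ih_{jk}\nabla^jh^{ik}$, it follows that

$$\int\langle\Delta_Lh,h\rangle=\int\tfrac12|Y|^2+|\operatorname{div}h|^2+\langle\operatorname{Ric}\circ h,h\rangle-\langle\mathring Rh,h\rangle.$$

In three dimensions, for trace-free $h$,

$$\langle\mathring Rh,h\rangle=-2\langle\operatorname{Ric}\circ h,h\rangle+\tfrac12R|h|^2,\qquad|Y|^2=|Y^\circ|^2+|\operatorname{div}h|^2.$$

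The first identity holds because the Weyl tensor vanishes. The second holds because the trace part of $Y$ is $\frac12\big(g_{ik}(\operatorname{div}h)_j-g_{jk}(\operatorname{div}h)_i\big)$. Substituting $\operatorname{Ric}=-2g+\omega\otimes\omega$ and $R=s-6$ yields

$$\int\langle\Delta_Lh,h\rangle+4|h|^2=\int\tfrac12|Y^\circ|^2+\tfrac32|\operatorname{div}h|^2+3|h(\omega)|^2+\tfrac w2|h|^2.\tag{B.3}$$

Two more integrations by parts, the second using (A.1), give

$$\int\varphi\langle h,A\rangle=-\int h(\omega,d\varphi)-\int\varphi\,\langle\operatorname{div}h,\omega\rangle,\tag{B.4}$$

$$\int w^2|d(\varphi/w)|^2=\int|d\varphi|^2+\frac{\Delta w}{w}\varphi^2=\int|d\varphi|^2+2s\varphi^2-\frac{2|A|^2}{w}\varphi^2.\tag{B.5}$$

Now expand the right side of (B.2).

- The terms quadratic in $h$ are those of (B.3).
- By (B.4), the cross terms of the second and third squares give $6\int\varphi\langle h,A\rangle$. The fourth square gives another $2\int\varphi\langle h,A\rangle$.
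- By (B.5), the terms in $|A|^2\varphi^2/w$ cancel. What remains is $\int(3+1)|d\varphi|^2+(6+2)s\varphi^2$.

The sum is $I(h,\varphi)$, which proves (B.2).

By (A.5), $w$ lies between positive constants and $A$ is bounded. The last square in (B.2) controls $\|\varphi\|_{L^2}$, by (A.4). The fourth square then controls $\|h\|_{L^2}$. Adding a trace part $vg$ to $h$ adds $3\int(|dv|^2+4v^2)$ to $I$, with no cross terms. So $I$ controls the $L^2$ norm in general. As $\mathcal L$ is $\nabla^*\nabla$ plus a bounded potential, $I$ also controls the $H^1$ norm. ∎

Our sources need not decay along the horizon, so we use norms that are uniform in $x$. Let $X^k$ be the Banach space of $O(2)$-invariant tensor fields with finite norm

$$\|u\|_{X^k}=\sup_{n\in\mathbb Z}\|u\|_{H^k(\{|x-n|<1\})}.$$

A unit ball meets only a bounded number of the slabs $\{|x-n|<1\}$. By bounded geometry, $X^k$ embeds in $C^{k-2}$ with uniform bounds for $k\ge2$. Multiplication $X^k\times X^j\to X^j$ is continuous for $k\ge2$ and $0\le j\le k$. Since $\int_0^\infty r^{-4}N\,dN<\infty$, (A.5) gives

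$$\|d\psi\otimes d\psi\|_{X^k}\le C_k.\tag{B.6}$$

The operator that occurs in the linearization of (A.2) is

$$L(h,f)=\big(\Delta_Lh+4h+4\lambda f\,\nabla^2\psi,\ \ -\Delta f+2\lambda|d\psi|^2f+\langle h,\nabla^2\psi\rangle\big).\tag{B.7}$$

**Claim 5:** At every $\lambda$-solution and for every $k\ge2$, the map $L:X^k\to X^{k-2}$ is invertible, with $\|L^{-1}\|\le C_k$.

**Proof:** Let $P$ be either $\mathcal L$ or $-\Delta+2s$. Each is $\nabla^*\nabla$ plus a bounded symmetric potential. Each is coercive on $H^1$, by Claim 4 or (A.4).

For a positive Lipschitz weight $\zeta$, the quadratic form of $P$ evaluated on $\zeta u$ equals $\int\langle Pu,\zeta^2u\rangle+|d\zeta|^2|u|^2$. If $|d\zeta|/\zeta$ is sufficiently small and $\zeta u\in H^1$, this gives

$$\|\zeta u\|_{H^1}\le C\|\zeta Pu\|_{L^2}.\tag{B.8}$$

Taking $\zeta=e^{-\epsilon|x|}$ with small $\epsilon$ proves that $P$ is injective on $X^2$.

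Given $S\in X^0$, let $u_n\in H^1$ be the Lax–Milgram solution of $Pu_n=S\,\mathbf 1_{\{n\le x<n+1\}}$. Apply (B.8) with $\zeta=\min(e^{\epsilon|x-n|},b)$ and let $b\to\infty$. The $H^1$ norm of $u_n$ on the $m$-th slab is then at most $Ce^{-\epsilon|m-n|}\|S\|_{X^0}$. So $u=\sum_nu_n$ converges on each slab and solves $Pu=S$. Interior estimates on unit balls give $\|u\|_{X^k}\le C_k\|S\|_{X^{k-2}}$. Thus both operators are invertible with uniform bounds.

To solve $L(h,f)=(S,T)$, first solve $\mathcal L(h,\varphi)=(S,\sqrt\lambda\,T)$. Then solve $(-\Delta+2s)f=T-\langle h,\nabla^2\psi\rangle$. Injectivity of $-\Delta+2s$ gives $\varphi=\sqrt\lambda f$, so $(h,f)$ is a solution. Conversely, every solution satisfies these two equations with $\varphi=\sqrt\lambda f$, so it is unique. ∎

## Appendix C: The General Solution

We prove Theorem 2(b) by varying $\lambda$ at fixed boundary data. Fix a $\hat\lambda$-solution $(\hat g,\hat\psi)$ and an integer $k\ge6$. Hats denote quantities of this solution, and the spaces $X^j$ are defined using it. Call an invariant pair $(g,\psi)$ **admissible** if $(g-\hat g,\psi-\hat\psi)\in X^k$ and $g\ge c\,\hat g$ for some $c>0$.

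**Claim 6:** An admissible pair that solves (A.2), with $\lambda\in[0,1]$, is a $\lambda$-solution. It has the same boundary line and the same $\psi_0$ as $(\hat g,\hat\psi)$. It defines the same spaces $X^j$ for $j\le k$.

**Proof:** In this proof, constants may depend on the pair. The metric $g$ is complete and $C^4$, with bounded curvature. By (A.2), the pair is smooth in $g$-harmonic coordinates, which are of class $H^{k+1}_{\rm loc}$. So the intrinsic results above apply once we show that $N|d\psi|$ is bounded.

Let $u=(g-\hat g,\psi-\hat\psi)$. A unit ball at large $\hat r$ has at least $c\,\hat r$ disjoint rotated copies. They lie in a bounded number of slabs, and $u$ has the same norm on each. Hence $u$ and its first two derivatives are $O(\hat r^{-1/2})$.

For the metric $\hat g$ we have

$$\hat\Delta\hat N^{-1}=-2\hat N^{-1}+\hat W\hat N^{-3}=-(1+o(1))\,\hat N^{-1}.$$

By (4.1), the first two derivatives of $\hat N^{-1}$ are $O(\hat N^{-1})$ at infinity. It follows that $\Delta_g\hat N^{-1}\le-\frac12\hat N^{-1}$ on $\{\hat N\ge b\}$, for some large $b$. On the same region, (A.5) gives $|\Delta_g(\psi-\hat\psi)|=|\Delta_g\hat\psi|\le C/\hat N$.

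For large $B$, the functions $v=\pm(\psi-\hat\psi)-B/\hat N$ are therefore negative on $\hat N=b$ and satisfy $\Delta_gv\ge1/\hat N$. They tend to zero uniformly as $\hat N\to\infty$. A positive supremum would be approached at bounded $\hat N$, contradicting the Omori–Yau principle. So $|\psi-\hat\psi|\le C/\hat r$, and the interior gradient estimate gives $|d\psi|\le C/\hat r$. Since $N=|\partial_\tau|_g$ is comparable to $\hat N$, the field $N|d\psi|$ is bounded.

The two optical metrics are bi-Lipschitz, with constant tending to one as $\hat N\to\infty$. By the last paragraph of Section 4, the identity map extends to an isometry of their boundary lines. We choose the origin of $x$ accordingly. Since $\psi-\hat\psi\to0$, the boundary values agree.

Integrating $|dx|\le C/\hat r$ inward along the lines of constant $\hat x$ gives $|x-\hat x|\le C$. This constant depends only on the two field bounds and on the bi-Lipschitz constant between $g$ and $\hat g$. So the two families of slabs are comparable. As $\nabla-\hat\nabla\in X^{k-1}$, the norms of $X^j$ are equivalent for $j\le k$. ∎

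**Claim 7:** The ordinary differential equation

$$\frac{d}{d\lambda}(g,\psi)=L_{g,\psi,\lambda}^{-1}\big(2\,d\psi\otimes d\psi,\ 0\big),\qquad(g,\psi)\big|_{\hat\lambda}=(\hat g,\hat\psi),\tag{C.1}$$

has a unique admissible solution on all of $[0,1]$. It consists of smooth $\lambda$-solutions with the same boundary data.

**Proof:** *Local existence.* The coefficients of (B.7) contain at most two derivatives of $(g,\psi)$. By the multiplication property, the operator $L:X^k\to X^{k-2}$ depends smoothly on $\lambda$ and on the admissible pair. So does $d\psi\otimes d\psi\in X^{k-2}$. Invertibility is an open condition, and it holds initially by Claim 5. Picard's theorem gives a unique solution on a maximal interval $J$, relatively open in $[0,1]$.

*The field equations are preserved.* Let $(h,f)$ be the right side of (C.1), and put

$$E=\operatorname{Ric}+2g-\lambda\,d\psi\otimes d\psi,\qquad H=\Delta\psi,\qquad\mathcal Bh=\operatorname{div}h-\tfrac12\,d\operatorname{tr}h.$$

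Let a dot denote $d/d\lambda$. The standard variation formulas are

$$\dot{\operatorname{Ric}}=\tfrac12\Delta_Lh+\operatorname{Sym}\nabla(\mathcal Bh),\qquad\dot H=\Delta f-\langle h,\nabla^2\psi\rangle-\langle\mathcal Bh,d\psi\rangle.$$

With $\beta=\mathcal Bh-2\lambda f\,d\psi$, equation (C.1) turns them into

$$\dot E=\operatorname{Sym}\nabla\beta,\qquad\dot H=-\langle\beta,d\psi\rangle.\tag{C.2}$$

The Bianchi identity reads $\mathcal BE+\lambda H\,d\psi=0$. Differentiate it in $\lambda$, and use (C.2) together with $2\mathcal B(\operatorname{Sym}\nabla\beta)=-\nabla^*\nabla\beta+\operatorname{Ric}(\beta)$. The result is

$$\nabla^*\nabla\beta+2\beta+\lambda\langle\beta,d\psi\rangle d\psi=E(\beta)+h*\nabla E+\nabla h*E+2H(d\psi+\lambda\,df),$$

where $*$ denotes linear combinations of contractions.

On a compact subinterval of $J$, the fields $h,\nabla h,\beta,d\psi,df$ are bounded. Moreover $E,H\in X^{k-2}$ and $\beta\in X^{k-1}$. Pair the last equation with $\zeta^2\beta$, where $\zeta=e^{-\epsilon|\hat x|}$ and $\epsilon$ is small. Integrating by parts, including in the $\nabla E$ term, gives

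$$\|\zeta\beta\|_{L^2}+\|\zeta\nabla\beta\|_{L^2}\le C\|\zeta(E,H)\|_{L^2}.$$

By (C.2), $\|\zeta(\dot E,\dot H)\|_{L^2}\le C\|\zeta(E,H)\|_{L^2}$. Since $E$ and $H$ vanish at $\hat\lambda$, Gronwall's inequality shows that they vanish on $J$. By Claim 6, the curve consists of $\lambda$-solutions with fixed $\psi_0$.

*Global existence.* By Claim 3, $Q=\|q\|_\infty$ at every positive $\lambda\in J$. Claim 5 and (B.6) then bound $(h,f)$ in every $X^j$ norm of the current metric, uniformly in $\lambda$. In particular $|\nabla^jh|+|\nabla^jf|\le C_j$.

The case $j=0$ gives $e^{-C}\hat g\le g\le e^C\hat g$. Suppose $1\le j\le k$ and that the $\hat\nabla$-derivatives of $g$ of order less than $j$ are uniformly bounded. Since $\nabla-\hat\nabla=g^{-1}*\hat\nabla g$, we have almost everywhere

$$|\hat\nabla^j(h,f)|\le C\big(1+|\hat\nabla^jg|\big)\sum_{i\le j}|\nabla^i(h,f)|.\tag{C.3}$$

As $\partial_\lambda\hat\nabla^jg=\hat\nabla^jh$, Gronwall's inequality bounds $\hat\nabla^jg$ uniformly. By induction this holds for all $j\le k$.

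The slabs of $g$ and $\hat g$ are uniformly comparable, by the proof of Claim 6. So (C.3) bounds the velocity $(h,f)$ in the fixed space $X^k$. The curve therefore has a limit at each end of $J$. The limit is admissible and solves (A.2). By Claims 6 and 5, $L$ is invertible there, so the endpoint belongs to $J$. Hence $J=[0,1]$.

The curves obtained for different $k$ agree, by uniqueness for $k=6$. They are therefore smooth on $M$. ∎

**Claim 8:** For every Lipschitz function $\psi_0$ on $\mathbb R$ there is exactly one $0$-solution with boundary value $\psi_0$.

**Proof:** When $\lambda=0$ we have $\eta=0$ in (4.2). So $W=r^2$ and $\gamma=r$, and $g$ is the hyperbolic metric (A.3). For this metric, $\Delta r^{-1}=-r^{-1}-r^{-3}$.

Choose $\chi\in C_c^\infty(\mathbb R)$ with integral one, and set

$$\psi_1=\int\psi_0(x+t/r)\,\chi(t)\,dt.$$

This function is smooth on $M$, and $|\psi_1-\psi_0|+|d\psi_1|+|\nabla^2\psi_1|\le C/r$. Solve $\Delta v=-\Delta\psi_1$ with zero boundary values on an exhaustion of $M$ by invariant balls. The barriers $\pm C/r$ give a limiting solution with $|v|\le C/r$. Interior estimates give $|dv|\le C/r$. Then $(g_0,\psi_1+v)$ is the required $0$-solution.

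The difference $v$ of two such scalar fields is harmonic and $O(1/r)$. If it were positive somewhere, then $v-\delta/r$ would have a positive supremum for small $\delta>0$. This supremum would be approached at bounded $r$, while $\Delta(v-\delta/r)\ge\delta/r$. That contradicts the Omori–Yau principle. The same argument applies to $-v$. ∎

**Proof of Theorem 2(b).** First let $\Gamma=\mathbb R$, and let $\psi_0$ be a primitive of $q$. Start from the $0$-solution of Claim 8 and follow (C.1) to $\lambda=1$. This produces a static black hole with bounded field and the prescribed data.

For uniqueness, take two black holes with these data. By Theorem 1, both define $1$-solutions. Choose the additive constants in $\psi$ so that both have boundary value $\psi_0$. Follow (C.1) from each of them back to $\lambda=0$.

By Claim 8, the two endpoints are related by an $O(2)$-equivariant isometry that preserves $\psi$ and the boundary coordinate $x$. Use it to identify the two manifolds. Equation (C.1) is invariant under diffeomorphisms, and by Claim 6 both curves are admissible relative to their common endpoint. They solve the same differential equation with the same initial value, so they coincide.

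At $\lambda=1$ this gives an isometry preserving $N$, $\omega$ and the boundary coordinate. It preserves the gradient lines of $N$, and hence $x$.

Finally, let $\Gamma=\mathbb R/\ell\mathbb Z$, and lift $q$ to $\mathbb R$. By uniqueness, the solution on the line is invariant under $x\mapsto x+\ell$. Its quotient has the required data. Any other black hole with those data has the same universal cover and the same deck transformation, so it equals this quotient. ∎
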